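\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\DeclareMathOperator{\Levi}{Levi}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lines}{Lines}
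\DeclareMathOperator{\symb}{symb}

\title[Contact lines and distributions of corank 2]{Lines on contact manifolds and the Levi tensor of a distribution of corank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li established a correspondence between nondegenerate lines on holomorphic contact manifolds of dimension $2m+3$ and distributions of small growth vector $(2m,3m,3m+2)$ whose symbol algebras are defined by cubic forms. We give a short proof of both directions. The contact form cuts out a distribution of corank 2 on the space of lines. Its Levi tensor determines the top bracket of the symbol algebra, and the Jacobi identity then forces the other bracket to come from a cubic form.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Manifolds, bundles and maps are holomorphic except where they are called $C^{\infty}$, and $m$ is a positive integer. The projectivization of a vector space is the set of its 1-dimensional subspaces. We begin by fixing the vocabulary of distributions.

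\begin{definition}\label{d.dist}
Let $D \subset TM$ be a {\em distribution}, that is, a subbundle of the tangent bundle of a complex manifold $M$.
\begin{itemize}
\item[(i)] Its {\em Levi tensor} $\Levi^D: \wedge^2 D \to TM/D$ is the Lie bracket taken modulo $D$. For an anti-symmetric bilinear map $\Lambda$, we write $\Null(\Lambda)$ for the space of vectors $e$ with $\Lambda(e,\cdot)=0$.
\item[(ii)] Define sheaves of vector fields by $\p^{(0)}D = D$ and $\p^{(i+1)}D = \p^{(i)}D + [\p^{(i)}D, D]$, and put $\p D = \p^{(1)}D$. If they are all subbundles near $y \in M$, then $D$ is {\em regular} at $y$, and their distinct ranks form the {\em small growth vector}.
\item[(iii)] At such a point, the {\em symbol algebra} is the graded Lie algebra
$$\symb_y(D) = D_y \oplus (\p D/D)_y \oplus (\p^{(2)}D/\p D)_y \oplus \cdots$$
with the bracket induced by that of vector fields.
\end{itemize}
\end{definition}

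The study of distributions of small growth vector $(2,3,5)$ goes back to Cartan \cite{Ca}. Their abnormal extremals, investigated in \cite{BH} and \cite{Ze}, form a contact manifold of dimension 5. In the holomorphic category, this leads to a correspondence with lines on contact manifolds, proved in \cite{HL1}; see \cite{IKTY} for a local version and \cite{HT} for applications to symmetries. In \cite{HL2}, Hwang and Li extended it to all dimensions:
$$
\left\{ \begin{array}{c} \mbox{nondegenerate lines on contact} \\ \mbox{manifolds of dimension } 2m+3 \end{array} \right\}
\Longleftrightarrow
\left\{ \begin{array}{c} \mbox{distributions with symbols } \fg_+(F), \\ F \mbox{ a nondegenerate cubic form} \end{array} \right\}.
$$
Here $F$ has $m$ variables and may vary from point to point, and $\fg_+(F) = \fg_1 \oplus \fg_2 \oplus \fg_3$ is the Lie algebra of Definition \ref{d.g}. The two directions are Theorems 3.15 and 4.4 of \cite{HL2}. Our purpose is to give a simpler proof of them. They appear below, with no additional hypothesis, as Theorems \ref{t.symbol} and \ref{t.lines}.

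The argument of \cite{HL2} works upward from $\fg_1$. It expresses double and triple brackets on the space of lines through the second and third fundamental forms of the variety of minimal rational tangents (VMRT), relying on earlier results about unbendable rational curves. The VMRT at one point of a line accounts for only half of the triple brackets. To obtain the others, the fundamental forms and all the graded pieces have to be transported from one point of the line to another.

We work downward from $\fg_3$ instead. Evaluating the contact form on infinitesimal deformations of lines defines a distribution $E$ of corank 2 on the space of lines. The contact condition prescribes the null space of each scalar component of $\Levi^E$. This gives the bracket $\fg_2 \times \fg_1 \to \fg_3$, because an endomorphism of a plane that preserves every line is a scalar. The bracket $\fg_1 \times \fg_1 \to \fg_2$ does not have to be computed at all: by the Jacobi identity it comes from a cubic form $F$. No comparison between different points of a line is needed, and the argument applies to degenerate lines as well. The VMRT enters only to match the nondegeneracy of the line with that of $F$, which takes one double bracket. The converse direction uses the same lemmas in reverse.

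Section \ref{s.corank} contains three elementary lemmas, and Sections \ref{s.symbol} and \ref{s.lines} treat the two directions. Beyond textbook facts, we use only Kodaira's theorem on deformations of submanifolds \cite{Ko}. Several ingredients are known, and are reproved here to keep the paper self-contained. Lemma \ref{l.null} is the corank 2 case of Proposition 3.6 of \cite{Hw}, which has its source in \cite{Ze}. Lemma \ref{l.cubic} is a standard fact on Legendrian submanifolds (see Section 3 of \cite{LM}), and Lemma \ref{l.leaf} is essentially Lemma 3.4 of \cite{Hw}. The construction of the contact manifold in Section \ref{s.lines} is that of \cite{HL2}; only its verification is shortened. The distribution $E$ occurs in \cite{HL2} as a derived distribution and, for lines on the Heisenberg group, in Section 4 of \cite{Hw}. Viewing the Levi tensor in corank 2 as a pencil of anti-symmetric forms is also customary (see \cite{KZ}). What we add is the observation that this pencil and the Jacobi identity determine the form of the whole symbol algebra.

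\section{Cubic forms and distributions of corank 2}\label{s.corank}

In this section, $\U$ and $\V$ are vector spaces of dimensions $2$ and $m$. We fix an identification $\wedge^2 \U = \C$.

\begin{definition}\label{d.g}
For a cubic form $F$ on $\V$, regarded as a symmetric trilinear form, let $\fg_+(F)$ be the graded Lie algebra with
$$\fg_1 = \U \otimes \V, \qquad \fg_2 = \V^{\vee}, \qquad \fg_3 = \U$$
and with the brackets
\begin{align}
[u_1 \otimes v_1, u_2 \otimes v_2] &= (u_1 \wedge u_2)\, F(v_1, v_2, \cdot), \label{e.low}\\
[\phi, u \otimes v] &= \phi(v)\, u \qquad (\phi \in \V^{\vee}). \label{e.top}
\end{align}
The Jacobi identity holds because the cyclic sum of $(u_1 \wedge u_2) u_3$ is zero. We call $F$ {\em nondegenerate} if $F(v,\cdot,\cdot) \neq 0$ for all $v \neq 0$. Equivalently, the linear forms $F(v_1,v_2,\cdot)$ span $\V^{\vee}$, that is, $[\fg_1,\fg_1] = \fg_2$.
\end{definition}

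This is the Lie algebra of \cite{HL2}, with its 1-dimensional tensor factors trivialized and with degenerate $F$ allowed. The first lemma says that (\ref{e.top}) implies (\ref{e.low}).

\begin{lemma}\label{l.jacobi}
Any graded Lie algebra structure on $\fg_1 \oplus \fg_2 \oplus \fg_3$ that satisfies {\rm (\ref{e.top})} is $\fg_+(F)$ for some cubic form $F$.
\end{lemma}

\begin{proof}
Choose $p, q \in \U$ with $p \wedge q = 1$. Omitting tensor signs, define a trilinear form by $F(v_1,v_2,v_3) := [p v_1, q v_2](v_3)$. The Jacobi identities for $(pv_1, pv_2, qv_3)$ and $(qv_1, qv_2, pv_3)$ are
\begin{align*}
[pv_1, pv_2](v_3)\, q + \big(F(v_2,v_3,v_1) - F(v_1,v_3,v_2)\big)\, p &= 0,\\
[qv_1, qv_2](v_3)\, p + \big(F(v_3,v_1,v_2) - F(v_3,v_2,v_1)\big)\, q &= 0.
\end{align*}
All four coefficients vanish. So $[pv_1,pv_2] = [qv_1,qv_2] = 0$ and $F$ is symmetric, which gives (\ref{e.low}).
\end{proof}

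The second lemma recognizes (\ref{e.top}) from null spaces.

\begin{lemma}\label{l.pencil}
Let $\E$ be a vector space of dimension $3m$ containing $\U \otimes \V$, and let $\Lambda: \wedge^2 \E \to \U$ be linear. For $0 \neq u \in \U$, write $\Lambda \bmod u$ for the induced form with values in $\U/\C u$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Null(\Lambda \bmod u) = u \otimes \V$ for every $u \neq 0$.
\item[(b)] There is a perfect pairing $\langle \cdot, \cdot \rangle$ between $\E/(\U \otimes \V)$ and $\V$ such that
$$\Lambda(e, u \otimes v) = \langle e, v \rangle\, u \quad \mbox{ for all } e \in \E,\ u \in \U,\ v \in \V.$$
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). For fixed $e$ and $v$, the endomorphism $u \mapsto \Lambda(e, u \otimes v)$ of $\U$ preserves every line, so it is a scalar $\langle e, v\rangle$. If $u, u'$ is any basis of $\U$, anti-symmetry gives
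$$\langle u' \otimes v', v \rangle\, u = - \langle u \otimes v, v' \rangle\, u',$$
so both sides are zero. Thus the pairing descends to $\E/(\U \otimes \V)$. If $\langle \E, v \rangle = 0$, then $u' \otimes v$ lies in $\Null(\Lambda \bmod u) = u \otimes \V$, and $v=0$. As both spaces have dimension $m$, the pairing is perfect.

Assume (b), and complete $u$ to a basis $u, u'$. Pairing with $u' \otimes \V$ shows that $\Null(\Lambda \bmod u) \subset \U \otimes \V$. Since $\Lambda(e, u \otimes v + u' \otimes v') \equiv \langle e, v' \rangle u'$ modulo $u$, the vector $u \otimes v + u' \otimes v'$ is null exactly when $v' = 0$.
\end{proof}

The third lemma relates these null spaces to a distribution of corank 1.

\begin{notation}\label{n.Z}
Let $E \subset TY$ be a distribution of corank 2. Put $U := TY/E$ and let $\rho: Z = \BP U \to Y$ be the associated $\BP^1$-bundle. Define a distribution $\tH \subset TZ$ of corank 1 by
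$$\tH_{[u]} := \{ w \in T_{[u]} Z \mid (\rd\rho(w) \bmod E) \in \C u \}.$$
The line bundle $TZ/\tH$ has fiber $U_y/\C u$ at $[u] \in \BP U_y$, so it has degree 1 on the fibers of $\rho$. Passing to annihilators identifies $Z$ with $\BP E^{\perp} \subset \BP T^{\vee}Y$, and $\tH$ with the kernel of the restriction of the canonical contact form of $\BP T^{\vee} Y$.

A frame $p, q$ of $U$ over an open set $O$ gives a chart $O \times \C \to Z$, $(y,t) \mapsto [p+tq]$. We regard vector fields and forms on $O$ as objects on $O \times \C$ independent of $t$. Write the projection $TY \to U$ as $\alpha\, q - \beta\, p$ with 1-forms $\alpha, \beta$. Then $\tH = \Ker \vartheta$, where
$$\vartheta := \alpha + t \beta, \qquad \rd\vartheta = \rd t \wedge \beta + \rd\alpha + t\, \rd\beta.$$
Since $p \equiv -tq$ modulo $p+tq$, we have for $e, e' \in E$
\begin{equation}\label{e.theta}
\rd\vartheta(\p_t, e) = 0, \qquad \Levi^E(e,e') \equiv - \rd\vartheta(e,e')\, q \mod (p+tq).
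\end{equation}
\end{notation}

\begin{lemma}\label{l.null}
In Notation \ref{n.Z}, for $0 \neq u \in U_y$, the differential $\rd\rho$ maps $\Null(\Levi^{\tH}_{[u]})$ isomorphically onto $\Null(\Levi^E_y \bmod u)$.
\end{lemma}

\begin{proof}
Choose the frame with $p_y = u$, so that $[u] = (y,0)$, and pick $n \in T_yY$ with $\alpha(n) = 0$ and $\beta(n) = 1$. The Levi tensor of $\tH$ is $-\rd\vartheta$ on $\tH_{[u]} = \C\p_t \oplus E_y \oplus \C n$. For $w = h\p_t + e + cn$, we have $\rd\vartheta(\p_t, w) = c$, so a null vector has $c=0$. When $c=0$,
$$\rd\vartheta(w, e') = \rd\vartheta(e,e') \ \mbox{ for } e' \in E_y, \qquad \rd\vartheta(w,n) = h + \rd\vartheta(e,n).$$
By (\ref{e.theta}), the first expression vanishes for all $e'$ exactly when $e \in \Null(\Levi^E_y \bmod u)$. The second vanishes for a unique $h$.
\end{proof}

\section{From lines to symbol algebras}\label{s.symbol}

\begin{definition}\label{d.line}
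Let $(X,H)$ be a {\em contact manifold} of dimension $2m+3$, meaning that $H \subset TX$ has corank 1 and $\Levi^H$ is everywhere nondegenerate. Let $\theta: TX \to L := TX/H$ be the projection. A smooth rational curve $C \subset X$ is a {\em line} if $L|_C \cong \sO(1)$ and the normal bundle $N_C$ is a direct sum of copies of $\sO(1)$ and $\sO$.
\end{definition}

A line is tangent to $H$, as there is no nonzero map $\sO(2) \to \sO(1)$. The nowhere vanishing form $\theta \wedge (\rd\theta)^{m+1}$ shows that $\det TX \cong L^{\otimes (m+2)}$. Hence
$$N_C \cong \sO(1)^{\oplus m} \oplus \sO^{\oplus (m+2)}.$$
We denote the subbundle $\sO(1)^{\oplus m}$ by $N_C^+$. This splitting type is stable under small deformations and $H^1(C,N_C) = 0$. So by Kodaira's theorem \cite{Ko}, the lines form a complex manifold $Y = \Lines(X,H)$ of dimension $3m+2$, with a universal family $Y \stackrel{\rho}{\leftarrow} Z \stackrel{\mu}{\rightarrow} X$ and with $T_yY = H^0(C,N_C)$ at $y = [C]$. The last identification is characterized as follows: for $z \in \rho^{-1}(y)$, $x = \mu(z)$ and $w \in T_zZ$,
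\begin{equation}\label{e.kodaira}
\mbox{the section } \rd\rho(w) \mbox{ of } N_C \mbox{ has the value } (\rd\mu(w) \bmod T_xC) \mbox{ at } x.
\end{equation}
As $N_C$ is globally generated, $\mu$ is a submersion. Moreover, $\rd\rho$ maps the fiber at $z$ of $\sK := \Ker \rd\mu$ isomorphically onto the space of sections of $N_C$ vanishing at $x$.

\begin{definition}\label{d.D}
The {\em natural distribution} $D \subset TY$ is given by $D_y := H^0(C,N_C^+)$. Put
$$U_y := H^0(C,L), \qquad V_y := H^0(C, N_C \otimes L^{-1}).$$
These spaces have constant dimensions $2$ and $m$, so they form vector bundles $U$ and $V$ on $Y$ by Grauert's theorem. Multiplication of sections identifies $U \otimes V$ with $D$. We identify $Z$ with $\BP U$ by sending $z$ to the space of sections of $L|_C$ vanishing at $\mu(z)$. A section of $N_C$ vanishes at the zero of $u \in U_y \setminus \{0\}$ exactly when it is divisible by $u$, so
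\begin{equation}\label{e.K}
\rd\rho(\sK_{[u]}) = u \otimes V_y.
\end{equation}
Since $\theta$ annihilates $TC$, it induces a homomorphism $\theta_*: TY \to U$. Put $E := \Ker \theta_*$.
\end{definition}

The next proposition is the main step. It holds for all lines.

\begin{proposition}\label{p.symbol}
In Definition \ref{d.D}, the following hold.
\begin{itemize}
\item[(i)] The map $\theta_*$ identifies $TY/E$ with $U$, and the distribution $\tH$ of Notation \ref{n.Z} is $(\rd\mu)^{-1}H$.
\item[(ii)] We have $D \subset E$, and there is a perfect pairing between $E/D$ and $V$ such that $\Levi^E(e, u \otimes v) = \langle e, v \rangle u$.
\item[(iii)] We have $[D,D] \subset E$. For each $y \in Y$, the graded Lie algebra $D_y \oplus (E/D)_y \oplus (TY/E)_y$ is isomorphic to $\fg_+(F_y)$ for a cubic form $F_y$ on $V_y$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0 \neq u \in U_y$ vanish at $x \in C$. By (\ref{e.kodaira}), a vector $w \in T_{[u]}Z$ satisfies $\rd\mu(w) \in H_x$ if and only if $\theta_*(\rd\rho(w))$ vanishes at $x$, that is, lies in $\C u$. Since $\mu$ is a submersion, this fails for some $w$. Hence the image of $\theta_*$ at $y$ lies in no line $\C u$, and (i) follows.

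As $H$ is contact, (i) shows that $\Null(\Levi^{\tH}) = \sK$. By Lemma \ref{l.null} and (\ref{e.K}),
$$\Null(\Levi^E_y \bmod u) = u \otimes V_y \quad \mbox{ for all } 0 \neq u \in U_y.$$
In particular $D \subset E$, and Lemma \ref{l.pencil} gives (ii).

By (ii), $\Levi^E$ vanishes on $D \times D$, so $[D,D] \subset E$. Therefore the bracket of vector fields induces a graded Lie algebra structure on $D_y \oplus (E/D)_y \oplus (TY/E)_y$. It satisfies (\ref{e.top}) by (ii), and Lemma \ref{l.jacobi} gives (iii).
\end{proof}

Normalize $F_y$ by a local frame $p, q$ of $U$. For local sections $v_1, v_2, v_3$ of $V$, the identity (\ref{e.low}) then says that
\begin{equation}\label{e.F}
F(v_1,v_2,v_3) = \langle [p \otimes v_1, q \otimes v_2], v_3 \rangle, \qquad [q \otimes v_1, q \otimes v_2] \in D.
\end{equation}
In particular, $F_y$ depends holomorphically on $y$. It remains to compare its nondegeneracy with that of the line, which is defined in \cite{HL2} as follows.

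\begin{definition}\label{d.FF}
Let $(W,\omega)$ be a symplectic vector space of dimension $2m+2$. A submanifold $S \subset \BP W$ is {\em Legendrian} if all its affine tangent spaces $\widehat{T}_sS \subset W$ are Lagrangian. Let $\gamma$ be a local lifting of $S$ to $W \setminus \{0\}$, and let $\xi_1,\xi_2,\xi_3$ be vector fields on $S$. The second fundamental form $\II$ is given by $\xi_2\xi_1\gamma$ modulo $\widehat{T}S$. Where its rank is locally constant, the third fundamental form $\III$ is given by $\xi_3\xi_2\xi_1\gamma$ modulo derivatives of $\gamma$ of order at most 2. A Legendrian submanifold has {\em nondegenerate fundamental forms} at $s$ if
\begin{itemize}
\item[(i)] the rank of $\II$ is constant near $s$;
\item[(ii)] the image of $\II_s$ is $\gamma(s)^{\perp}/\widehat{T}_sS$;
\item[(iii)] the cubic form $\III_s$, with values in $W/\gamma(s)^{\perp}$, is nondegenerate; and
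\item[(iv)] $\III_s(\xi_1,\xi_2,\cdot)$ corresponds to $\II_s(\xi_1,\xi_2)$ under the dualities defined by $\omega$, namely, $\omega(\III(\xi_1,\xi_2,\xi_3), \gamma) = \omega(\xi_3\gamma, \II(\xi_1,\xi_2))$ at $s$.
\end{itemize}
\end{definition}

\begin{definition}\label{d.nd}
Let $x$ be a point of a line $C$. The {\em VMRT} $\sC_x \subset \BP H_x$ is the germ at $\BP T_xC$ formed by the tangent directions of the lines through $x$ close to $C$. It is a Legendrian submanifold for $\Levi^H_x$, a known fact which we recover in Proposition \ref{p.vmrt}. The line $C$ is {\em nondegenerate} if $\sC_x$ has nondegenerate fundamental forms at $\BP T_xC$ for some $x \in C$.
\end{definition}

\begin{lemma}\label{l.cubic}
For a Legendrian submanifold $S$, the formula
$$c(\xi_1,\xi_2,\xi_3) := \omega(\xi_3\gamma, \xi_2\xi_1\gamma)$$
defines a cubic form $c_s$ on each $T_sS$. The fundamental forms of $S$ are nondegenerate at $s$ if and only if $c_s$ is nondegenerate.
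\end{lemma}

\begin{proof}
Since $\widehat{T}S$ is isotropic, $c$ is a tensor, and differentiating $\omega(\xi_1\gamma,\gamma) = 0$ twice gives
$$\omega(\xi_2\xi_1\gamma, \gamma) = 0, \qquad \omega(\xi_3\xi_2\xi_1\gamma,\gamma) = c(\xi_1,\xi_2,\xi_3).$$
The second identity, applied to coordinate vector fields, shows that $c$ is symmetric. By the first, $\II_s$ takes values in $\gamma(s)^{\perp}/\widehat{T}_sS$. This space is dual to $\widehat{T}_sS/\C\gamma(s) \cong T_sS$, and $\II_s(\xi_1,\xi_2)$ is the linear form $c_s(\xi_1,\xi_2,\cdot)$. Thus condition (ii) of Definition \ref{d.FF} is equivalent to the nondegeneracy of $c_s$. Being an open condition, it implies (i). It then implies (iii) and (iv) by the second identity.
\end{proof}

\begin{proposition}\label{p.vmrt}
Let $y = [C] \in Y$. For every $x \in C$, the VMRT $\sC_x$ is a Legendrian submanifold, and its cubic form at $\BP T_xC$ is isomorphic to a nonzero multiple of $F_y$.
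\end{proposition}

\begin{proof}
Choose a frame $p,q$ of $U$ such that the chart of Notation \ref{n.Z} contains the point $z \in \rho^{-1}(y)$ over $x$. Choose a frame $v_1, \ldots, v_m$ of $V$, and put $a_i := p \otimes v_i$ and $b_i := q \otimes v_i$. By (\ref{e.K}), the bundle $\sK$ has a frame
$$\xi_i = a_i + t\, b_i + h_i\, \p_t$$
for some functions $h_i$. Put $\eta_i := [\p_t, \xi_i] = b_i + (\p_t h_i)\p_t$. The vector fields $\p_t, \eta_i, \xi_i$ form a frame of $\sT := (\rd\rho)^{-1}D$. Using the second part of (\ref{e.F}), we get
\begin{equation}\label{e.bracket}
[\xi_j, \eta_i] \equiv [a_j, b_i] + t\,[b_j,b_i] \equiv [a_j,b_i] \mod \sT.
\end{equation}
By (\ref{e.theta}) and Proposition \ref{p.symbol} (ii),
\begin{equation}\label{e.iso}
\rd\vartheta(\sT,\sT) = 0, \qquad \rd\vartheta(\eta_k, e) = \langle e, v_k \rangle \ \mbox{ for } e \in E.
\end{equation}

A vector field $\eta$ near $z$ defines a map $\rd\mu(\eta)$ from the germ of $\mu^{-1}(x)$ to $T_xX$. In coordinates in which $\mu$ is a projection, one sees that its derivative along $\xi_i$ is $\rd\mu([\xi_i,\eta])$. The VMRT is parametrized by $\gamma := -\rd\mu(\p_t)$, and so
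$$\xi_i\gamma = \rd\mu(\eta_i), \qquad \xi_j\xi_i\gamma = \rd\mu([\xi_j,\eta_i]).$$
By Proposition \ref{p.symbol} (i), the symplectic form $\omega$ of $H_x$ pulls back to $g\, \rd\vartheta|_{\tH}$ for a nowhere vanishing function $g$ on the germ of $\mu^{-1}(x)$. The vectors $\gamma, \xi_1\gamma, \ldots, \xi_m\gamma$ are a basis of $\rd\mu(\sT)$, which is isotropic by (\ref{e.iso}). Hence $\sC_x$ is a Legendrian submanifold. Finally, (\ref{e.bracket}), (\ref{e.iso}) and (\ref{e.F}) give
$$c(\xi_i,\xi_j,\xi_k) = g\, \rd\vartheta(\eta_k, [\xi_j,\eta_i]) = g\, \langle [a_j,b_i], v_k \rangle = g\, F(v_i,v_j,v_k). \qedhere$$
\end{proof}

We can now prove the first direction of the correspondence, together with a criterion that will be used for the second.

\begin{theorem}\label{t.symbol}
Let $C$ be a line on a contact manifold $(X,H)$ of dimension $2m+3$, and let $D$ be the natural distribution on $\Lines(X,H)$. Then $C$ is nondegenerate if and only if the image of $\Levi^D$ at $y = [C]$ has dimension $m$. In this case, $D$ is regular at $y$ with small growth vector $(2m,3m,3m+2)$, and
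$$\symb_y(D) \cong \fg_+(F_y)$$
for a nondegenerate cubic form $F_y$ on a vector space of dimension $m$.
\end{theorem}

\begin{proof}
By Lemma \ref{l.cubic} and Proposition \ref{p.vmrt}, the line $C$ is nondegenerate if and only if $F_y$ is. By Proposition \ref{p.symbol} (iii), this means that $\Levi^D_y$ maps onto the $m$-dimensional space $(E/D)_y$. If it does, the same is true at nearby points, so $\p D = E$ near $y$. Then $\p^{(2)}D = TY$ near $y$ by Proposition \ref{p.symbol} (ii). Thus $D$ is regular at $y$, and $\symb_y(D)$ is the Lie algebra of Proposition \ref{p.symbol} (iii).
\end{proof}

\section{From symbol algebras to lines}\label{s.lines}

Here is the second direction of the correspondence.

\begin{theorem}\label{t.lines}
Let $D$ be an everywhere regular distribution on a manifold $Y$ of dimension $3m+2$. Assume that for each $y \in Y$, we have $\symb_y(D) \cong \fg_+(F_y)$ for a nondegenerate cubic form $F_y$ in $m$ variables. Put $E := \p D$, and let $\rho: Z = \BP E^{\perp} \to Y$ and $\tH$ be as in Notation \ref{n.Z}. Then every point of $Y$ has a neighborhood $O$ with a submersion $\mu: \rho^{-1}(O) \to X$ of relative dimension $m$ onto a contact manifold $(X,H)$, such that
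\begin{itemize}
\item[(i)] $\tH = (\rd\mu)^{-1}H$ on $\rho^{-1}(O)$;
\item[(ii)] $\rd\rho(\Ker \rd_{z_1}\mu) \cap \rd\rho(\Ker \rd_{z_2}\mu) = 0$ for distinct points $z_1, z_2$ of a fiber of $\rho$;
\item[(iii)] $\mu$ embeds each fiber of $\rho$ over $O$ as a line on $(X,H)$;
\item[(iv)] the resulting map $O \to \Lines(X,H)$ is an open embedding and sends $D$ to the natural distribution, so that these lines form a $(3m+2)$-dimensional family containing all their small deformations; and
\item[(v)] these lines are nondegenerate.
\end{itemize}
\end{theorem}

The manifold $X$ will be a space of leaves, supplied by the following lemma.

\begin{lemma}\label{l.leaf}
Let $\tH \subset TZ$ be a distribution of corank 1 such that $\sK := \Null(\Levi^{\tH})$ has constant rank. Let $P \subset Z$ be a compact complex submanifold with $T_zP \cap \sK_z = 0$ for all $z \in P$. Then a neighborhood $Z'$ of $P$ admits a submersion $\mu$ with connected fibers onto a contact manifold $(X,H)$, such that $\Ker \rd\mu = \sK$, $\tH = (\rd\mu)^{-1}H$, and $\mu|_P$ is an embedding.
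\end{lemma}

\begin{proof}
By definition $[\sK,\tH] \subset \tH$, and the Jacobi identity gives $[\sK,\sK] \subset \sK$. So $\sK$ is a foliation, and the flows of its sections preserve $\tH$.

Fix a Riemannian metric on $Z$. Exponentiating a complement of $TP \oplus \sK|_P$ in $TZ|_P$ gives a $C^{\infty}$ submanifold $\Sigma \supset P$ with $T\Sigma \oplus \sK|_{\Sigma} = TZ|_{\Sigma}$. The exponential maps of the leaves define a $C^{\infty}$ map from a neighborhood of the zero section of $\sK|_{\Sigma}$ to $Z$. It is the identity on the compact set $P$, and has invertible differential there. Hence it maps a bundle of small balls over a neighborhood $X$ of $P$ in $\Sigma$ diffeomorphically onto an open set $Z'$. The projection $\mu: Z' \to X$ is a $C^{\infty}$ submersion which is the identity on $P$, and its fibers are connected open subsets of leaves.

Near $z \in Z'$, a holomorphic submersion defining $\sK$ factors through $\mu$, and gives a complex structure on the germ of $X$ at $\mu(z)$. Both this structure and the hyperplane $\rd\mu(\tH_z)$ are locally constant as $z$ moves in a fiber of $\mu$, hence constant on it. So $X$ is a complex manifold, $\mu$ is holomorphic, and $\tH$ descends to a distribution $H$. The null space of $\Levi^H$ is $\rd\mu(\sK) = 0$.
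\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lines}]
At any $y \in Y$, an isomorphism $\symb_y(D) \cong \fg_+(F_y)$ identifies $D_y$ with $\U \otimes \V$ and $(TY/E)_y$ with $\U$. By (\ref{e.top}), the tensor $\Levi^E_y$ satisfies condition (b) of Lemma \ref{l.pencil}. By Lemmas \ref{l.pencil} and \ref{l.null}, $\sK := \Null(\Levi^{\tH})$ has constant rank $m$, and $\rd\rho$ restricts to isomorphisms
\begin{equation}\label{e.K2}
\sK_{[u]} \stackrel{\cong}{\longrightarrow} u \otimes \V \subset T_yY \quad \mbox{ for } [u] \in \BP\U = \rho^{-1}(y).
\end{equation}
Apply Lemma \ref{l.leaf} to the fiber $P$ of $\rho$ over the given point. As $\rho$ is proper, this point has a neighborhood $O$ such that $\rho^{-1}(O) \subset Z'$ and $\mu$ embeds every fiber over $O$. Replace $X$, which has dimension $2m+3$, by the open subset $\mu(\rho^{-1}(O))$. Then (i) holds, and (ii) follows from (\ref{e.K2}).

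Let $y \in O$ and $C := \mu(\rho^{-1}(y)) \cong \BP\U$. By (i) and Notation \ref{n.Z}, the line bundle $TX/H$ has degree 1 on $C$. The normal bundle of $C$ is the restriction of $TZ/(\Ker \rd\rho \oplus \sK)$, so (\ref{e.K2}) gives an exact sequence
$$0 \to \sO(-1) \otimes \V \to \sO \otimes T_yY \to N_C \to 0.$$
The first map is the tautological inclusion into $\sO \otimes \U \otimes \V = \sO \otimes D_y$. Choosing a complement of $D_y$ in $T_yY$, we see that $N_C \cong \sO(1)^{\oplus m} \oplus \sO^{\oplus (m+2)}$, with $N_C^+$ the image of $\sO \otimes D_y$. This proves (iii).

Since $\sO(-1)$ has no cohomology, the sequence gives an isomorphism $T_yY \to H^0(C,N_C)$ sending $D_y$ onto $H^0(C,N_C^+)$. By (\ref{e.kodaira}), it is the differential of the map $O \to \Lines(X,H)$. This proves (iv), after shrinking $O$ and $X$. Finally, the image of $\Levi^D_y$ is $(E/D)_y$, of dimension $m$, so (v) follows from (iv) and Theorem \ref{t.symbol}.
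\end{proof}

The two constructions are mutually inverse on germs. Starting from a distribution, we recover it by Theorem \ref{t.lines} (iv). Starting from a nondegenerate line $C \subset X$, we have $\p D = E$ near $y = [C]$, and Proposition \ref{p.symbol} (i) identifies the universal family near $y$ with $\BP E^{\perp}$ in such a way that $\tH = (\rd\mu)^{-1}H$. Let $\mu': Z' \to X'$ be given by Lemma \ref{l.leaf} for $P = \rho^{-1}(y)$. Then $\mu$ and $\mu'$ have the same vertical bundle, and the fibers of $\mu'$ are connected. So $\mu = \varphi \circ \mu'$ for a local biholomorphism $\varphi: X' \to X$ preserving the contact structures. It is injective on the compact curve $\mu'(P)$, and therefore identifies a neighborhood of this curve with a neighborhood of $C$.

\begin{thebibliography}{IKTY}

\bibitem[BH]{BH} R. L. Bryant and L. Hsu, Rigidity of integral curves of rank 2 distributions, Invent. Math. {\bf 114} (1993), 435--461.

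\bibitem[Ca]{Ca} \'E. Cartan, Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1910), 109--192.

\bibitem[Hw]{Hw} J.-M. Hwang, Varieties of minimal rational tangents of unbendable rational curves subordinate to contact structures, J. Math. Soc. Japan {\bf 74} (2022); arXiv:2101.05409.

\bibitem[HL1]{HL1} J.-M. Hwang and Q. Li, Unbendable rational curves of Goursat type and Cartan type, J. Math. Pures Appl. {\bf 155} (2021), 1--31.

\bibitem[HL2]{HL2} J.-M. Hwang and Q. Li, Lines on holomorphic contact manifolds and a generalization of $(2,3,5)$-distributions to higher dimensions, Nagoya Math. J. (2023). Statement numbers refer to the arXiv version.

\bibitem[HT]{HT} J.-M. Hwang and D. The, Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures, arXiv:2408.11459.

\bibitem[IKTY]{IKTY} G. Ishikawa, Y. Kitagawa, A. Tsuchida and W. Yukuno, Duality of $(2,3,5)$-distributions and Lagrangian cone structures, arXiv:1808.00149.

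\bibitem[Ko]{Ko} K. Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, Ann. of Math. {\bf 75} (1962), 146--162.

\bibitem[KZ]{KZ} W. Kry\'nski and I. Zelenko, Canonical frames for distributions of odd rank and corank 2 with maximal first Kronecker index, arXiv:1003.1405.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, Legendrian varieties, Asian J. Math. {\bf 11} (2007), 341--359.

\bibitem[Ze]{Ze} I. Zelenko, Nonregular abnormal extremals of 2-distribution: existence, second variation, and rigidity, J. Dynam. Control Systems {\bf 5} (1999), 347--383.

\end{thebibliography}

\end{document}
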